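# Synchronization of an array of chaotic oscillators: a doubly exponential law for the cluster size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the size of synchronized clusters depends on the coupling strength $\epsilon$ in an infinite array of identical phase oscillators with chaotically modulated frequencies. For a class of non-odd couplings, which includes Kuramoto–Sakaguchi couplings, we prove that the cluster size is $\exp\exp[(B+o(1))\sqrt\epsilon]$ and we compute $B$. For linear coupling it is the exponential of an explicit multiple of $\epsilon^2$. We also prove that in the non-odd case defects keep a positive density at every coupling, at all times and from every initial condition. The infinite array therefore has no defect-free phase, although the chaotic modulation is bounded.

---

Cortical neurons can signal that they respond to the same object by firing in step [1]. Such a code works only if a large group holds its timing for the duration of a task, although each member fires irregularly. This raises a dynamical question: how many chaotic oscillators can a given coupling keep together?

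Arecchi and Ciszak [2] studied it numerically on arrays of 40 sites. They found power laws for the cluster size versus the coupling, and read the changes of exponent as phase transitions. They also saw defects that persist at weak coupling in homoclinic chaos but not in Rössler oscillators. Defects have been simulated in other chaotic arrays as well [3].

There are reasons to expect defects to disappear above a threshold. A single forced chaotic oscillator stops slipping at a finite forcing, because its frequency fluctuations are bounded [4]. An infinite chain with bounded, time-independent random frequencies locks at a finite coupling if the coupling is non-odd [5]. With Gaussian noise, by contrast, the phases follow Kardar–Parisi–Zhang scaling interrupted by slips [6], whose density has an activated form [7]. In deterministic media it is hard to tell numerically whether a defect density is zero or only very small [8].

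In this paper we settle the question for a phase model of chaotic oscillators, and we obtain the asymptotic laws with their constants for two types of coupling. The closest earlier work is that of Khanin, Khmelev and Sobolevskii [9]. They showed that a specially designed bounded potential in a Hamilton–Jacobi equation can produce slopes of order $\ln T$ in time $T$, and no more. We borrow their accelerating trajectory and their comparison of a path with its chord. What we add is the sharp constant, the probability that chaos produces such a trajectory, and the control of all larger scales in an infinite lattice.

Following the phase description of chaotic oscillators [4,10], we consider

$$
\dot\phi_i=\omega\big(X_i(\lfloor t\rfloor)\big)+\epsilon\big[\Gamma(\phi_{i+1}-\phi_i)+\Gamma(\phi_{i-1}-\phi_i)\big],\qquad X_i(n+1)=f(X_i(n)),\quad i\in\mathbb Z. \tag{1}
$$

Here $f$ is a $C^2$ expanding circle map, or a $C^2$ diffeomorphism restricted to a mixing hyperbolic attractor. The initial amplitudes $X_i(0)$ are independent and distributed by the natural (SRB) measure, and there is no other randomness. The frequency $\omega$ is Hölder continuous and nonconstant, with mean $\bar\omega$. We assume that it takes its extreme values $\omega_\pm$ at fixed points of $f$, and we put $p=\omega_+-\bar\omega$ and $q=\bar\omega-\omega_-$. The function $\Gamma$ is $C^3$ and $2\pi$-periodic, with $\Gamma(0)=0$.

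A bond carries a *defect* when its phase difference is at distance at least $\theta$ from $2\pi\mathbb Z$, where $0<\theta<\pi$. The 10% criterion of Ref. [2] corresponds to $\theta=\pi/5$. Let $\rho(T)$ be the probability that a given bond has carried a defect by time $T$, starting from $\phi\equiv0$. By the ergodic theorem this is the fraction of such bonds. Hence $1/\rho(T)$ is the mean size of the clusters that have stayed synchronized.

Our first type of coupling satisfies

$$
\Gamma'>0\quad\text{and}\quad G''>0\quad\text{on }[-\theta,\theta],\qquad G(u)=\Gamma(u)+\Gamma(-u). \tag{2}
$$

Thus a leading site pulls its neighbour forward more than it is held back. The case $G''<0$ follows by reversing the phases, which exchanges $p$ and $q$. Define

$$
A=\int_0^\theta\sqrt{G''(u)/2}\,du,\qquad B=\frac{2A}{\sqrt p+\sqrt{p+q}}. \tag{3}
$$

**Theorem 1.** *Assume (2) and fix $0<\kappa<B$.*

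*(a) For every $\epsilon>0$ there are $T_0,\rho_0>0$ with the following property. For each $t\ge0$, almost surely and whatever the initial phases, the bonds that carry a defect during $[t,t+T_0]$ have lower density at least $\rho_0$. For large $\epsilon$ one can take $T_0=e^{(B+\kappa)\sqrt\epsilon}$ and $\rho_0=\exp(-e^{(B+\kappa)\sqrt\epsilon})$.*

*(b) For large $\epsilon$ and all $T\ge1$, we have $\rho(T)\le T^2\exp(-e^{(B-\kappa)\sqrt\epsilon})$.*

*Since $\kappa$ is arbitrary, it follows that as $\epsilon\to\infty$*

$$
\ln\ln\frac1{\rho(T)}=(B+o(1))\sqrt\epsilon, \tag{4}
$$

*uniformly for $e^{(B+\kappa)\sqrt\epsilon}\le T\le\exp(e^{(B-\kappa)\sqrt\epsilon})$.*

As an example take $f(X)=3X \bmod 1$, $\omega=\omega_0+\Omega\cos2\pi X$ and $\Gamma(u)=\sin u+\gamma(1-\cos u)$, with $\theta<\pi/2$ and $0<\gamma<\cot\theta$. Then $B=2(\sqrt2-1)\sqrt{\gamma/\Omega}\int_0^\theta\sqrt{\cos u}\,du$.

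The form of $B$ has a simple explanation. A curved space-time line of fast oscillators steepens the phase profile at each e-fold of its duration, by an amount proportional to the square root of its frequency contrast with the background. Keeping a line fast has a cost in log-probability proportional to its length. Keeping the background slow has a cost proportional to its area. A total cost $e^b$ therefore buys the contrast $p+q$ up to the scale $e^{b/2}$, and the contrast $p$ from there up to $e^b$.

We now prepare the proof. Below, $c$ and $C$ denote positive constants independent of $\epsilon\geq 1$, and $\langle\cdot\rangle$ is the expectation. A Markov partition codes each orbit by symbols whose law is a mixing Gibbs measure. We use three standard properties of this coding [11].

- **(S1)** The symbols within $g$ iterates of $n$ determine $\omega(X(n))$ up to $Ce^{-cg}$.
- **(S2)** Every admissible word of length $n$ has probability at least $e^{-Cn}$.
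- **(S3)** Take $m$ windows of symbols, those on the same oscillator being at least $g$ iterates apart. Their joint law is within a factor $(1\pm Ce^{-cg})^m$ of the product law.

Put $\delta=1/\epsilon$, subtract $\bar\omega t$ from the phases, and use $\epsilon t$ as time. Equation (1) becomes

$$
\dot\phi_i=\Gamma(\phi_{i+1}-\phi_i)+\Gamma(\phi_{i-1}-\phi_i)+\eta_i(t),\qquad -\delta q\le\eta_i\le\delta p,\quad\langle\eta_i\rangle=0. \tag{5}
$$

Choose $\Theta>\theta$ such that (2) holds on $[-\Theta,\Theta]$. In (5) we modify $\Gamma$ outside this interval so that $c\le\Gamma'\le C$ and $|\Gamma''|\le C$ everywhere. This changes nothing where there is no defect.

The difference $d$ of two solutions of (5), with forcings $\eta$ and $\tilde\eta$, satisfies

$$\dot d_i=r_i^+(d_{i+1}-d_i)+r_i^-(d_{i-1}-d_i)+\eta_i-\tilde\eta_i,\qquad c\le r_i^\pm(t)\le C.$$

Let $Z$ be the walk that starts at $i$ and runs backward in time with jump rates $r^\pm$. Then

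$$
d_i(t)=\Big\langle d_{Z_s}(t-s)+\int_0^s(\eta-\tilde\eta)_{Z_{s'}}(t-s')\,ds'\Big\rangle_Z. \tag{6}
$$

The number of jumps is dominated by a Poisson variable. So there is a constant $R$ such that the walk covers a distance $Rs$ within time $s$ with probability at most $e^{-s}$. Its mean square displacement at time $s\ge1$ is at most $Cs^2$.

On large scales we compare (5) with $\partial_t\phi=G(\partial_x\phi)$. The solution operator of this equation is

$$
H_sF(x)=\max_v\,[F(x+sv)-sL(v)],\qquad L(v)=\max_{|a|\le\Theta}\,[av-G(a)].
$$

The function $L$ is convex and $\Theta$-Lipschitz, with $L(0)=0$ and bounded $L''$. On $[-V,V]$, where $V=G'(\Theta)$, it is $C^3$ and $L'$ is the inverse of $G'$. If $F$ is $\theta$-Lipschitz, the maximum in $H_sF$ is attained with $|v|\le G'(\theta)$.

For $|a|\le\Theta$, let $\psi^a$ be the solution of (5) that equals $aj$ at time $t_0$. Define

$$
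\xi_j(a,t_0,s)=\psi^a_j(t_0+s)-aj-sG(a),\qquad \mathcal E_i(t_0,s)=\frac1s\sup_F|\phi_i(t_0+s)-H_sF(i)|.
$$

The supremum is over $\Theta$-Lipschitz data $F$ at time $t_0$. Clearly $|\xi_j|\le s\mathcal E_j$, and (6) gives $|\xi_j|\le C\delta s$.

The first lemma passes from plane waves to general data. It is an error estimate of Crandall–Lions type [12].

**Lemma 1.** *Let $s$ be a multiple of $\tau\ge1$. Suppose that $\alpha\le\xi_j(a,t_0+k\tau,\tau)/\tau\le\beta$ for all $|a|\le\Theta$, $0\le k<s/\tau$ and $|j-i|\le Rs$. Then for all $\Theta$-Lipschitz data $F$,*

$$\alpha s-C\sqrt{\tau s}\le\phi_i(t_0+s)-H_sF(i)\le\beta s+C\sqrt{\tau s}.$$

*Proof.* Put $r=\sqrt{\tau s}$, and let $\Phi$ be $\Theta$-Lipschitz with $|\Phi''|\le C/r$. Compare $\Phi$ with its tangent at $j$, of slope $a$. By (6), the solution started from $\Phi$ equals $H_\tau\Phi(j)+\xi_j+O(\tau^2/r)$ at site $j$ after a time $\tau$.

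Hence a sequence of such profiles with $\Phi_{k+1}\ge H_\tau\Phi_k$ is an upper barrier, up to these errors. With the reverse inequality it is a lower barrier. By (6), the errors of successive steps add along the walk from $i$. Their total lies between $\alpha s-Cr$ and $\beta s+Cr$.

For the upper barrier, average $H_{k\tau}F$ against a smooth positive kernel of width $r$. This moves it by at most $Cr$. The required inequality holds because an average of maxima is at least the maximum of the averages.

For the lower barrier, choose $y$ with $H_sF(i)=F(y)-sL((y-i)/s)$, and put

$$\Phi_k(x)=F(y)-(r+k\tau)\,L\Big(\frac{y-x}{r+k\tau}\Big).$$

Then $\Phi_{k+1}=H_\tau\Phi_k$. Also $\Phi_0\le F+Cr$, since $L(v)\ge\Theta|v|-C$. Finally $\Phi_{s/\tau}(i)\ge H_sF(i)$, by convexity of $L$. ∎

Taking $\tau=1$ and using (6), we see that if $\alpha\le\eta\le\beta$ within distance $2Rs$ of $i$ during the interval, then

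$$
\alpha-Cs^{-1/2}\le\frac{\phi_i(t_0+s)-H_sF(i)}{s}\le\beta+Cs^{-1/2}. \tag{7}
$$

Typical forcing gives a smaller error. Let $\epsilon$ be large. Let $h$ and $\sigma$ be powers of two within a factor two of $\epsilon^3$ and $\delta^{0.515}$, respectively. Then

$$\nu:=\sigma^2/\delta\to0,\qquad\delta/\sigma\to0,\qquad\sigma\sqrt\epsilon\to0.$$

**Lemma 2.** *(a) $\Pr[\mathcal E_i(t_0,h)>\sigma^2/4]\le\exp(-c\epsilon^{1/12})$.*

*(b) Let $s\ge\epsilon^{10}$ be a power of two. Except with probability $\exp(-cs^{1/4})$, we have $\mathcal E_i(t_0,s)\le\sigma^2$ and $|\xi_i(a,t_0,s)-m|\le Cs^{7/8}$ for all $|a|\le\Theta$. Here $m=m(a,t_0,s)$ is nonrandom and independent of $i$.*

*Both statements also hold on a ring of more than $\epsilon^{21}$ sites, and if $\eta$ is set to zero at negative times.*

*Proof.* We use the Hoeffding–McDiarmid inequality [13]. If changing the $k$th of several independent arguments changes a function by at most $d_k$, then the function deviates from its mean by more than $x$ with probability at most $2\exp(-2x^2/\sum d_k^2)$.

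Let $\tau\asymp\epsilon^{1/3}$ be a power of two. Linearizing (5) about the plane wave gives

$$\xi_j(a,t_0,\tau)=\sum_l\int_0^\tau P_t(l-j)\,\eta_l(t_0+\tau-t)\,dt+O(\delta^2\tau^3).$$

Here $P_t\le Ct^{-1/2}$ is the kernel of the walk with constant rates $\Gamma'(\pm a)$. The terms of the sum are independent and centred. The weights $\int_0^\tau P_t\,dt$ add up to $\tau$, and each is at most $C\sqrt\tau$. So the sum exceeds $\delta\tau^{7/8}$ in modulus with probability at most $2\exp(-c\tau^{1/4})$. Otherwise $|\xi_j|/\tau\le C\delta^{25/24}$.

By (6), $\xi_j/\tau$ is Lipschitz in $a$, so a net of spacing $\delta^2$ covers all slopes. A union bound and Lemma 1 now give, for powers of two $h\le s\le\epsilon^{20}$,

$$\mathcal E_i(t_0,s)\le C\delta^{25/24}\quad\text{except with probability }\exp(-c\epsilon^{1/12}).$$

This proves (a).

Now let $s\ge\epsilon^{10}$. Cut the time interval into about $s^{1/2}$ slabs, separated by gaps of length $s^{1/4}$. Switch off the forcing in the gaps and beyond distance $Rs$ from $i$. Replace $\omega$ by its approximation (S1), with $g\asymp s^{1/8}$. By (6), this changes $s\mathcal E_i$ and $\xi_i$ by at most $Cs^{3/4}$.

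By (S3), the joint law of the slabs is now within a factor two of a product law. Each slab affects $s\mathcal E_i$ and $\xi_i$ by at most $s^{1/2}$. So both lie within $Cs^{7/8}$ of constants, except with probability $4\exp(-cs^{1/4})$. The constants do not depend on $i$, by translation invariance. A net of spacing $1/s$ makes this uniform in $a$.

It remains to bound $\bar{\mathcal E}(s)$, the supremum over $t_0$ of the median of $\mathcal E_i(t_0,s)$. For $s\le\epsilon^{20}$ it is at most $C\delta^{25/24}$. For larger $s$, choose a power of two $\tau\in[\sqrt s,2\sqrt s)$. Concentration at scale $\tau$, a union bound and Lemma 1 give $\bar{\mathcal E}(s)\le\bar{\mathcal E}(\tau)+C\tau^{-1/8}$. On iteration the increments add up to $O(\delta^{5/4})$. Since $\delta^{25/24}=o(\sigma^2)$, part (b) follows. ∎

We next divide space-time into blocks. Fix a site, called $0$, and a time $t$. Let $F_k$ be the linear interpolation of $\phi(t-kh)$. Layer $k$ is the time interval $[t-(k+1)h,t-kh]$, and we cut it into blocks of $h$ sites.

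A block is *bad* if $\mathcal E$ over its layer exceeds $\sigma^2/2$ at one of its sites. In this definition we switch off the forcing beyond distance $Rh$ from the block and use (S1) with $g=\lceil\epsilon\rceil$. These changes alter $\mathcal E$ by $O(e^{-c\epsilon})$. In the absence of defects, (7) and the definition give

$$
-h(\sigma^2+\delta q\,\mathbf 1_{\rm bad})\le F_k(x)-H_hF_{k+1}(x)\le h(\sigma^2+\delta p\,\mathbf 1_{\rm bad}). \tag{8}
$$

The indicator refers to the block of layer $k$ that contains $x$.

Among any $n$ blocks, at least $n/C$ depend on well separated symbols. By Lemma 2(a) and (S3), $n$ given blocks are therefore all bad with probability at most $\lambda^n$, where $\lambda=\exp(-c\epsilon^{1/12})$. By a *path* we mean a sequence of positions, one per layer, that starts at $0$ and has steps at most $Vh$. Counting block sequences and subsets gives two estimates.

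- **(P1)** Except with probability $C^n\lambda^{\nu n}\le e^{-n}$, every path meets at most $\nu n$ bad blocks in the first $n$ layers.
- **(P2)** Except with probability $(C\lambda/\delta^3)^{\delta^3n^2}\le e^{-\delta^3n^2}$, at most $\delta^3n^2$ bad blocks of the first $n$ layers meet $|x|\le Vnh$.

The two different speeds, $n$ and $n^2$, are familiar from first-passage percolation [14].

The sharp constant comes from the next lemma. For velocities $v_0,v_1,\ldots\in[-V,V]$ put

$$
w_n=\frac1n\sum_{k<n}v_k,\qquad J_n=\sum_{k<n}L(v_k)-nL(w_n)\ge0,\qquad Y(w)=\int_0^w\sqrt{L''(v)/2}\,dv.
$$

A change of variables gives $Y(G'(\theta))=A$.

**Lemma 3.** *Let $\Delta_n=J_{n+1}-J_n$ and $z_n=n|Y(w_{n+1})-Y(w_n)|$. Then*

$$\Delta_n=(1+1/n)z_n^2+O(z_n^3). \tag{9}$$

*If $J_n\le\beta n$ for $n'\le n\le n''$, then*

$$|Y(w_{n''})-Y(w_{n'})|\le(\sqrt\beta+C\beta)\,[\ln(n''/n')+3]. \tag{10}$$

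*Proof.* Put $\mathcal D(v,w)=L(v)-L(w)-L'(w)(v-w)$. Since $v_n-w_{n+1}=n(w_{n+1}-w_n)$,

$$\Delta_n=\mathcal D(v_n,w_{n+1})+n\,\mathcal D(w_n,w_{n+1}).$$

Taylor expansion gives (9), and uniform convexity gives $\Delta_n\ge cz_n^2$. Together they imply $z_n\le\sqrt{\Delta_n}+C\Delta_n$. Summation by parts gives $\sum_{n'\le n<n''}\Delta_n/n\le\beta[\ln(n''/n')+3]$. Applying the Cauchy–Schwarz inequality to $\sum\sqrt{\Delta_n}/n$ yields (10). ∎

The bound (10) grows with the logarithm of the range of scales. To reach doubly exponential times we need a tool that crosses many scales at once. We compare increments with those of a tilted solution, as is done in last-passage percolation, and we use the classical fact that nearest-neighbour diffusion creates no sign changes [15].

For a solution on a ring, let $M(\ell)=\max_j[\phi_{j+\ell}(t)-\phi_j(t)]/\ell$.

**Lemma 4.** *Suppose there is no defect up to time $t$. Let $\varsigma$ be small, with $\ell=\varsigma s$ an integer and $\varsigma^2s\ge1$. Suppose that $\mathcal E_j(t-s,s)\le\varsigma^2$ for all $j$. Then there is a slope $|a|\le\Theta$ such that, for every $\ell'$,*

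$$
M(\ell')\le M(\ell)+C\varsigma+\frac1{\ell'}\max_{i,j}|\xi_i(a,t-s,s)-\xi_j(a,t-s,s)|. \tag{11}
$$

*Proof.* Let $d$ be the difference of two solutions with the same forcing, and let $e_i=d_{i+1}-d_i$. Then

$$\dot e_i=r^+_{i+1}e_{i+1}-(r^-_{i+1}+r^+_i)e_i+r^-_ie_{i-1}.$$

Call $d$ unimodal if there are no $j<k$ with $e_j<0<e_k$. We claim that this property is preserved.

Suppose $e_i\ge0$ for $i\le m$ and $e_i\le0$ for $i>m$. A small Euler step can change signs only at $m$ and $m+1$. To make $e_m<0<e_{m+1}$ it would need both $|e_{m+1}|>|e_m|$ and $|e_m|>|e_{m+1}|$, which is impossible. Unimodality is closed under limits, so the claim follows.

Put $a'=M(\ell)+C_1\varsigma$ and $a=a'+C_1\varsigma$, with $C_1$ a large constant. At time $t-s$ start the plane wave $\psi^a$. Also start a solution $\chi$ from the tent $-\Theta|x-y|$, where $y=sG'(a')$. Both $\chi-\phi$ and $\chi-\psi^a$ are unimodal initially, hence also at time $t$.

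The operator $H_s$ maps the tent to $-sL((y-x)/s)$. By the hypothesis on $\mathcal E$, the mean slopes of $\chi(t)$ on $[-\ell,0]$ and $[0,\ell]$ are therefore $a'+O(\varsigma)$. Those of $\psi^a(t)$ are $a+O(\varsigma)$. So $\chi-\phi$ increases across some bond of $[0,\ell]$, and $\chi-\psi^a$ decreases across some bond of $[-\ell,0]$. Unimodality gives

$$\phi_1-\phi_0\le\chi_1-\chi_0\le\psi^a_1-\psi^a_0 .$$

The same argument applies to every bond. Summing over $\ell'$ consecutive bonds gives (11). ∎

*Proof of Theorem 1(b).* Let $b=(B-\kappa/2)\sqrt\epsilon$. We may assume $\ln T\le e^b$, since otherwise the bound exceeds one. Put $n_1=\lceil e^{b/2}\rceil$ and $n_2=\lceil e^b\rceil$. Let $n_3\asymp e^{5b}$ be a power of two, and let $S=n_3h$.

We first work on a ring of $N=\lceil e^{6b}+C\epsilon T\rceil$ sites, with $\phi=\eta=0$ at negative times. At every site, and at every time $t\le\epsilon T$ that is a multiple of $\delta$, we require:

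- (P1) for $n_2\le n\le n_3$;
- (P2) for $n_1\le n\le n_3$;
- the conclusion of Lemma 2(b) on $[t-s,t]$, for all powers of two $s\ge S$.

We also require the mirror images of these events. The probability that anything fails is at most

$$CN\epsilon^2T\exp(-\delta^3e^b)\le T^2\exp(-e^{(B-\kappa)\sqrt\epsilon}).$$

Suppose that nothing fails and that there is no defect up to a grid time $t$. We bound $M(1)$ by descending through three ranges of scales.

*Large scales.* Apply (11) with $\varsigma=\sigma$ and $\ell'=\sigma s'$, where $s>s'\ge S$ are powers of two and $s'\asymp s^{9/10}$. The last term of (11) is at most $Cs^{-1/40}/\sigma\le\sigma$. Hence $M(\sigma s')\le M(\sigma s)+C\sigma$.

Starting from $S$, we reach a scale $s\ge t$ in $O(b)$ such steps. At that scale $M(\sigma s)\le C\delta/\sigma$, because $|\phi_j(t)|\le C\delta t$. Therefore

$$M(\sigma S)\le C\sigma b+C\delta/\sigma=o(1). \tag{12}$$

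*Intermediate scales.* Place the origin at the right end of an interval that realizes $M(\sigma h)$. Define a path by $y_0=0$ and $y_{k+1}=y_k+hv_k$, where $v_k$ is a maximizer for $H_hF_{k+1}(y_k)$. Summing (8) along it and using (P1) gives

$$
F_0(0)\le F_n(y_n)-h\sum_{k<n}L(v_k)+nh\,(\delta p\,\mathbf 1_{n<n_2}+C\sigma^2). \tag{13}
$$

We also have

$$
F_0(0)\ge F_n(y_n)-nhL(w_n)-nh\,(\delta q\,\mathbf 1_{n<n_1}+C\sigma^2). \tag{14}
$$

For $n<n_1$, this follows by summing (8) along the straight chord from $0$ to $y_n$.

For $n\ge n_1$, use instead the paths $k\mapsto h[kw_n+\zeta\min(k,n-k)]$, with $\zeta$ uniform on $[0,\delta]$. Along each of them the sum of $L$ is at most $n(L(w_n)+C\delta^2)$. A given block with $\min(k,n-k)\ge\delta n$ is hit with probability at most $1/(\delta^2n)$. By (P2), one of these paths meets at most $C\delta n$ bad blocks, and (14) follows.

Together, (13) and (14) give

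$$J_n/n\le\delta p\,\mathbf 1_{n<n_2}+\delta q\,\mathbf 1_{n<n_1}+C\sigma^2.$$

Apply (10) on $[1,n_1]$, $[n_1,n_2]$ and $[n_2,n_3]$. We obtain

$$
Y(w_1)-Y(w_{n_3})\le\frac{b\sqrt\delta}{2}\big(\sqrt{p+q}+\sqrt p\big)+o(1)=A\Big(1-\frac\kappa{2B}\Big)+o(1). \tag{15}
$$

To convert velocities into slopes, sum (8) along the chord from an arbitrary $x$ to $y_n$, counting every block as bad. Subtracting (13) gives

$$F_0(x)-F_0(0)\ge L'(w_n)x-Cx^2/(nh)-C\delta nh.$$

With $n=n_3$ and $x=\sigma S$, this and (12) give $L'(w_{n_3})\le o(1)$. With $n=1$ and $x=-\sigma h$, it gives $M(\sigma h)\le L'(w_1)+o(1)$. By (15), $M(\sigma h)\le\theta-c_\kappa$ for some $c_\kappa>0$.

*Small scales.* Let $\varsigma\asymp\delta^{1/10}$ and $s_0\asymp\epsilon^{1/2}$ be powers of two. By (7), the hypothesis of Lemma 4 holds for all powers of two $s\ge s_0$. Since $|\xi|\le C\delta s$, we get

$$M(\varsigma s/2)\le M(\varsigma s)+C\varsigma,\qquad M(1)\le M(\varsigma s_0)+C\varsigma.$$

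Only $O(\ln\epsilon)$ steps separate $\sigma h$ from $\varsigma s_0$. Hence $M(1)\le M(\sigma h)+o(1)\le\theta-c_\kappa/2$.

Reflection gives the same bound for negative phase differences. Between grid times the differences change by $O(\delta)$. By induction over the grid, they stay below $\theta-c_\kappa/3$ in modulus up to time $\epsilon T$.

Finally, compare the ring with the infinite chain that has the same forcing on its $N$ central sites. The original $\Gamma$ is bounded and Lipschitz. So Picard iteration bounds the discrepancy at the centre by $(C'\epsilon T)^n/n!$, where $n=\lfloor N/2\rfloor-2$. This is $o(1)$ if the constant in the definition of $N$ is large. ∎

To see what the asymmetry of the coupling contributes, we turn to a second model. Here $\Gamma(u)=u$ for $|u|\le\Theta$, so that $G$ vanishes on this interval. Define

$$
\Lambda(z)=\lim_{n\to\infty}\frac1n\ln\Big\langle e^{z\sum_{k<n}[\omega(X(k))-\bar\omega]}\Big\rangle,\qquad
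K=\int_0^\infty\!\!\int_{\mathbb R}\Lambda\big(\partial_x\mathcal P(x,s)\big)\,dx\,ds,
$$

where $\mathcal P(x,s)=(4\pi s)^{-1/2}e^{-x^2/4s}$.

We use the Gaussian concentration bound for Gibbs measures [16]:

$$\ln\Big\langle e^{\sum_kz_k[\omega(X(k))-\bar\omega]}\Big\rangle\le C\sum_kz_k^2.$$

It gives $0\le\Lambda(z)\le C\min(|z|,z^2)$, so $K$ is finite. By (S2), $\Lambda(z)>0$ for large $z$, so $K>0$.

**Theorem 2.** *For linear coupling, with $T\ge\epsilon^2$ and $\ln T=o(\epsilon^2)$,*

$$
\ln\frac1{\rho(T)}=\Big(\frac{4\theta^3}{27K^2}+o(1)\Big)\epsilon^2. \tag{16}
$$

*Proof.* We use the original time. In the globally linear chain, the central phase difference is

$$u(t)=\sum_{j,n}k_{jn}[\omega(X_j(n))-\bar\omega].$$

Here $k_{jn}$ is the gradient of the lattice heat kernel at time $\epsilon s$, integrated over the $n$th time step, and $s$ is the time elapsed from that step to $t$. At time $\epsilon s$ this gradient has $\ell^1$ norm at most $C(\epsilon s)^{-1/2}$. Its squared $\ell^2$ norm is at most $C(\epsilon s)^{-3/2}$, and its $\ell^1$ norm outside $|j|\le r$ is at most $C/r$.

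Fix a large $m$. The terms with $s<\epsilon/m$, or with $s\le m\epsilon$ and $|j|>m^2\epsilon$, have $\sum|k_{jn}|\le Cm^{-1/2}$. The terms with $s>m\epsilon$ have $\sum k_{jn}^2\le C\epsilon^{-2}m^{-1/2}$. By the concentration bound and Hölder's inequality, none of these terms affects $\epsilon^{-2}\ln\langle e^{z\epsilon^2u}\rangle$ as $m\to\infty$.

In the remaining rectangle, the local limit theorem shows that $\epsilon^2k_{jn}$ is uniformly approximated by $-\partial_x\mathcal P(j/\epsilon,s/\epsilon)$. Approximate this function by a step function. By (S1) and (S3), the expectation factorizes over the finitely many time intervals, up to a bounded factor per site. Hence, when $t/\epsilon\to\infty$,

$$
\epsilon^{-2}\ln\langle e^{z\epsilon^2u(t)}\rangle\to\iint\Lambda(z\,\partial_x\mathcal P)\,dx\,ds=K|z|^{3/2}.
$$

The last equality follows by scaling. Since $\Lambda\ge0$, the same expression is an asymptotic upper bound uniformly in $t$. The limit is finite and differentiable, so the Gärtner–Ellis theorem [17] applies. The rate function is $\sup_z(zu-K|z|^{3/2})=4|u|^3/27K^2$.

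For the upper bound on $\rho$, switch off the forcing outside $|j|\le C\epsilon T$. This affects the central bond negligibly, and bonds beyond twice that distance hardly move. It can only lower the generating function, since each oscillator contributes a factor at least one. The resulting chain is linear until its first defect. Chernoff's bound at level $\theta-\kappa$, summed over the bonds and over a time grid of spacing $\epsilon^{-2}$, loses only a factor polynomial in $\epsilon$ and $T$.

Conversely, suppose there is no defect in $|j|\le C\epsilon^3$ up to time $\epsilon^2$. By (6), stopped at the ends of this interval, the central bond then agrees with the linear one up to $o(1)$. Thus $C\epsilon^3\rho(T)\ge\Pr[|u(\epsilon^2)|>\theta+\kappa]$. Letting $\kappa\to0$ proves (16). ∎

The two laws make very different demands on an assembly that must stay coherent for a limited time. Among $N$ bonds, the mean number that break is $N\rho(T)$. For observation times in the ranges of the two theorems, this number falls to one at $\epsilon\simeq(\ln\ln N/B)^2$ under (2). For linear coupling it does so only at $\epsilon\propto(\ln N)^{1/2}$.

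We come last to the persistence of defects. We construct a pattern of amplitudes that produces a defect whatever the phases are. It is a lens bounded by two curved walls of fast oscillators. Every path going backward in time from the centre of the lens must reach one of the walls.

*Proof of Theorem 1(a).* First let $\epsilon$ be large. Put $b=(B+\kappa/2)\sqrt\epsilon$, $n_0=\lceil\epsilon^2\rceil$, $n_1=\lceil e^{b/2}\rceil$ and $n_2=\lceil e^b\rceil$. Let $c_n=p+q$ for $n<n_1$, and $c_n=p$ otherwise. Fix $\theta_1\in(\theta,\Theta)$ close to $\theta$, and a small $\kappa'>0$. Define

$$
w_n=G'(\theta_1)\quad(n\le n_0),\qquad Y(w_{n+1})=Y(w_n)-(1-\kappa')\frac{\sqrt{\delta c_n}}{n}\quad(n\ge n_0).
$$

The walls are at $\pm x_n$, where $x_n=D+nhw_n$ and $D/h$ is a large constant. We stop at the first $n_*$ with $x_{n_*}\le0$.

If the recursion ran up to $n_2$, the total decrease of $Y$ would be $(1-\kappa')(1+\kappa/2B)A-o(1)$. For suitable $\kappa'$ and $\theta_1$, this exceeds $Y(G'(\theta_1))$ by a constant. Hence $n_*\le n_2$.

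The wall velocities $v_n=(n+1)w_{n+1}-nw_n$ lie in $[-V,V]$. By (9),

$$J_n\le(1-\kappa')\,\delta\sum_{k<n}c_k. \tag{17}$$

Choose large constants $R_1\ll R_2\ll R_3\ll R_4\ll D/h$. Consider the following event, whose layers are counted backward from the end of the given time window.

1. In each layer $k<n_*$, the oscillators within $R_1h$ of $\pm x_k$ have the symbols of the fast fixed point.
2. In each layer $k<\min(n_1,n_*)$, the oscillators with $|j|\le x_k-R_2h$ have the symbols of the slow fixed point.
3. For each $n_1\le n\le n_*$, every path meets at most $\nu n$ bad blocks in layers $n_1<k<n$, counting only blocks at least $R_3h$ from both walls.

In conditions 1 and 2 the prescribed words extend $g=\lceil\epsilon\rceil$ iterates beyond the layer. On each oscillator, the symbols used by different conditions are separated by almost a whole layer, which is about $\epsilon^2$ iterates. Condition 3 has probability close to one, by (P1). Conditions 1 and 2 prescribe at most $Ch^2(n_2+n_1^2)$ symbols. By (S2) and (S3), the event has probability at least $\exp(-Ch^2e^b)$.

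Suppose that the event occurs, and that there is no defect in the box formed by the first $n_*$ layers and the sites $|j|\le Cn_*h$. We can then lift the phases so that they are $\theta$-Lipschitz throughout the box.

Inequalities (7) and (8) remain valid away from the sides of the box. To see this, compare the true solution in each layer with the solution of (5) whose data are continued as constants outside the box. By (6), stopped at the sides, the two differ by $O(he^{-h})$.

Follow the maximizing path $y_k$ from $0$, as before. Stop at the first $n$ with $x_n-|y_n|\le R_4h$, which exists because the walls close. Then $0\le x_n-|y_n|\le R_4h$. By symmetry we may assume $y_n\ge0$.

Before stopping, the path stays away from the walls. Conditions 2 and 3, with (7), (8) and Jensen's inequality, give

$$F_0(0)\le F_n(y_n)-nh\,L(y_n/nh)-\delta qh\min(n,n_1)+C\sigma^2nh.$$

Here the single layer $n_1$ is counted as bad and absorbed in the last term. Along the right wall, condition 1 and (7) give

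$$F_0(D)\ge F_n(x_n)-h\sum_{k<n}L(v_k)+\delta pnh-C\sigma^2nh.$$

Subtract the first inequality from the second. Use (17), the tangent to $L$ at $w_n$, and the fact that $y_n-nhw_n=D+O(h)$. The result is

$$
F_0(D)-F_0(0)\ge L'(w_n)D-Ch+\tfrac12\kappa'\delta p\,nh, \tag{18}
$$

where $C$ does not depend on $D$.

If $n\le n_0$, then $L'(w_n)=\theta_1$, and the right side exceeds $\theta D$ because $D/h$ is large. If $n>n_0$, the last term is at least $\frac12\kappa'p\epsilon h$, and the right side again exceeds $\theta D$. Both cases contradict the Lipschitz bound. So the box contains a defect.

The event involves at most $Cn_2h$ neighbouring oscillators, and its translates onto disjoint sets of oscillators are independent. The law of large numbers gives a lower density of at least $\exp(-Ch^2e^b)/(Cn_2h)$, in a window of original duration $\delta n_2h$. This proves the stated bounds for large $\epsilon$.

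For an arbitrary fixed $\epsilon$, let the constants depend on $\epsilon$. Take $n_1=\infty$, so that the whole lens is slow and condition 3 is not needed. Let $Y(w_n)$ decrease by $z/n$ for $n\ge n_0$, with $z$ so small that (17) holds with $\kappa'=1/2$ and $|v_n|\le V$. The walls close after finitely many layers because $\sum1/n$ diverges.

Choose $g$, and then $h\gg g\epsilon$, so large that the errors from (S1) and (7) are below $\delta ph/8$ per layer. Then choose $D/h$ large, and finally $n_0$ large. The event has positive probability by (S2) and (S3), and (18) gives the same contradiction. ∎

In this class of arrays, persistent defects require neither weak coupling nor a saddle focus. Time dependence of the frequencies removes the threshold that exists for static disorder [5]. Yet by (4) the surviving defects become rare so quickly that a finite array could easily appear to have such a threshold.

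These results concern the phase model (1), in which the amplitudes do not feel the coupling. We have not derived it from the laser or Rössler equations of Ref. [2], and our asymptotic laws do not address the exponents measured there on 40 sites. The upper bounds on $\rho$ apply also to complete $2\pi$ slips, whereas the lower bounds concern the threshold $\theta$. The natural next steps are to let the phases act back on the amplitudes, and to decide whether (4) describes the stationary state, after defects have had time to interact.

---

[1] W. Singer and C. M. Gray, Annu. Rev. Neurosci. **18**, 555 (1995).

[2] F. T. Arecchi and M. Ciszak, arXiv:nlin/0507030 (2005).

[3] G. V. Osipov, A. S. Pikovsky, M. G. Rosenblum and J. Kurths, Phys. Rev. E **55**, 2353 (1997); J. Davidsen and R. Kapral, Phys. Rev. E **66**, 055202(R) (2002).

[4] A. Pikovsky, G. Osipov, M. Rosenblum, M. Zaks and J. Kurths, Phys. Rev. Lett. **79**, 47 (1997).

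[5] P. Östborn, Phys. Rev. E **70**, 016120 (2004).

[6] R. Lauter, A. Mitra and F. Marquardt, Phys. Rev. E **96**, 012220 (2017); R. Gutiérrez and R. Cuerno, arXiv:2604.06040 (2026).

[7] L. He, L. M. Sieberer and S. Diehl, Phys. Rev. Lett. **118**, 085301 (2017).

[8] D. A. Egolf and H. S. Greenside, Phys. Rev. Lett. **74**, 1751 (1995).

[9] K. Khanin, D. Khmelev and A. Sobolevskii, arXiv:math/0312395 (2003).

[10] M. G. Rosenblum, A. S. Pikovsky and J. Kurths, Phys. Rev. Lett. **76**, 1804 (1996).

[11] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Mathematics 470 (Springer, 1975).

[12] M. G. Crandall and P.-L. Lions, Math. Comp. **43**, 1 (1984).

[13] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963); C. McDiarmid, in *Surveys in Combinatorics, 1989* (Cambridge University Press, 1989), p. 148.

[14] H. Kesten, *Aspects of first passage percolation*, in Lecture Notes in Mathematics 1180 (Springer, 1986).

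[15] E. Cator and L. P. R. Pimentel, Stochastic Process. Appl. **125**, 538 (2015); S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).

[16] J.-R. Chazottes and S. Gouëzel, Commun. Math. Phys. **316**, 843 (2012), Theorem 2.4.

[17] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Theorem 2.3.6.
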